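\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\prf}{\noindent {\bfseries Proof} \  }
\newcommand{\qed}{\mbox{ $\square$}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large {\bfseries Finiteness of the genera of rational vertex operator
algebras with few light modules}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
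\vspace{10mm}

\section{Introduction}

A vertex operator algebra is called strongly rational if it is simple,
self-dual, of CFT type, rational and $C_2$-cofinite. Such an algebra $V$ has
finitely many irreducible modules. Their conformal weights $h$ and the central
charge $c$ are rational numbers \cite{AM}, \cite{DLM}, and the $V$-modules form
a modular tensor category \cite{H2}. The equivalence class of this category,
together with $c$, is the genus of $V$ \cite{Ho}. We call $V$ positive if $h>0$
for every irreducible module other than $V$. The effective central charge is
$\tilde c=c-24h_{\min}$, where $h_{\min}$ is the least conformal weight. It
equals $c$ when $V$ is positive.

The lattice vertex operator algebra $V_{\sqrt2A_l}$ contains mutually orthogonal
conformal vectors with central charges $c_i=1-6/(i+2)(i+3)$, $1\le i\le l$, and
$2l/(l+3)$ \cite{DLMN}. Its decomposition for $l=3$, where the last central
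charge is $1$, was found in \cite{DLY}. For general $l$ the last vector is the
Virasoro element of a parafermion algebra \cite{LY}, which is strongly rational
\cite{ALY}. So these lattices already produce infinitely many genera, with
central charges accumulating at $1$ and at $2$. A basic question in the
classification of rational vertex operator algebras is how such infinite
families of bounded central charge can arise. For $c\le1$ the positive algebras
have been listed (see \cite{GR}, \cite{X} and the references there). For $c>1$
the general tool is the theorem that there are finitely many modular tensor
categories of each rank \cite{BNRW}. It requires a bound on the number of all
irreducible modules, and classifications such as \cite{MR} fix this number in
advance.

In this paper we show that for $c>1$ only the modules of small weight need to be
counted. Call an irreducible module {\em light} if
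\[
h<\frac{c-1}{24},
\]
and let $r(V)$ be the number of classes modulo $\Z$ occupied by the weights of
the light modules. We prove that {\em for any $C$ and $r$, the positive strongly
rational vertex operator algebras with $1<c\le C$ and $r(V)\le r$ belong to
finitely many genera} (Theorem \ref{t3.6}). Nothing is assumed about the other
modules or about the dimensions of the weight spaces. We know of no earlier
result of this kind, even when $V$ is its own only light module, as is the case
for $V_{\sqrt2A_3}$.

The finiteness comes from a uniform estimate (Theorem \ref{t3.4}). If $V$ is
positive and $c>1$, then for {\em every} irreducible module the denominator of
$h-c/24$ is at most $K_\ep\,(r(V)c^2)^{4+\ep}$, where $K_\ep$ depends only on
$\ep>0$. Without positivity we obtain this estimate for the light modules, with
$\tilde c^{\,2}$ in place of $c^2$. Hence effective central charges greater than
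$1$ can accumulate only if the number of light modules tends to infinity. We
also deduce that only finitely many positive genera have $c\le25$ and a given
number of irreducible modules of weight less than $1$. Finally, we show that
only finitely many occur when the diagonal partition function is bounded at the
single point $\tau=i$.

The number $(c-1)/24$ is the familiar threshold of the modular bootstrap
\cite{CLWY}. The hypothesis $c>1$ cannot be dropped, since the algebras
$L(c_i,0)$ and the rank one lattice algebras $V_{\Z\al}$ have no light modules.
The exponent $4$ of $r(V)$ cannot be replaced by a number less than $2$. Indeed,
if $\la\al,\al\ra=2n$ with $n$ odd, then $V=V_{\Z\al}\ot V_{E_8}$ has $c=9$ and
$r(V)\le1+2\sqrt n$, while $1/4n-c/24$ has denominator $8n$. Our theorem is in
the spirit of the compactness and finiteness conjectures of \cite{KS} and
\cite{AD}, but the hypothesis there is a lower bound for the nonzero weights. We
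do not prove finiteness under that hypothesis, and we count genera rather than
the algebras in a genus.

The main idea is to multiply the characters by the Dedekind function $\eta$, as
Kiritsis did for $c=1$ \cite{K}. By the congruence property \cite{NS},
\cite{DLN} this gives a vector valued modular form of weight $1/2$ for a
congruence subgroup, whose poles come from the light modules. We remove the poles
by subtracting a Poincar\'e series. If the level is large compared with the
number of poles, the terms of this series are almost orthogonal. The function
that remains then violates the spectral gap of Goldfeld and Sarnak \cite{GS}.
We should mention that Selberg's gap in weight zero was used by Abramovich
\cite{Ab}, following Zograf, to bound the degrees of modular functions, and that
our inequality is an analytic counterpart of the obstruction to prescribing poles
in \cite{B}. The almost orthogonality rests on a multiplicity argument of the
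type introduced in \cite{SX}.

\section{Some estimates for congruence representations}

Set $\Gm=SL_2(\Z)$,
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\Gm_\infty=\{\pm T^n\,|\,n\in\Z\}$. The lower left entry of $\gm\in\Gm$ is
denoted by $\ell(\gm)$. We write $\tau=x+iy$ for a point of the upper half plane
$\HH$, and put $e(z)=e^{2\pi iz}$ and $q^m=e(m\tau)$. Let $\F$ be the standard
fundamental domain of $\Gm$. As usual $\varphi(N)$ is Euler's function and
$d(N)$ is the number of divisors of $N$.

By a congruence representation we mean a unitary representation $\rho$ of $\Gm$
on a finite dimensional space $E$ whose kernel contains a principal congruence
subgroup. Its level $N$ is the order of $\rho(T)$. If $\rho(-1)=1$, then the
kernel contains $\Gm(N)$ by Wohlfahrt's theorem \cite{W}. A function
$u:\HH\to E$ is called equivariant if $u(\gm\tau)=\rho(\gm)u(\tau)$ for all
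$\gm\in\Gm$.

\begin{lem}\label{l2.1}
Let $(\rho,E)$ be an irreducible congruence representation of level $N$ with
$\rho(-1)=1$.

$(1)$ We have $\dim E\ge\varphi(N)/(2d(N))$.

$(2)$ Let $P$ be the orthogonal projection onto a sum of at most $r$ eigenspaces
of $\rho(T)$. If $\gm\in\Gm$ and $\ell(\gm)\ne0$, then
\[
\|P\rho(\gm)P\|\le r\,|\ell(\gm)|\left(\frac{d(N)}{\dim E}\right)^{1/4}.
\]
\end{lem}

\prf We regard $\rho$ as a representation of $H=SL_2(\Z/N\Z)$.

(1) The group $H$ is the product of the groups $SL_2(\Z/p^k\Z)$, where $p^k$
runs over the exact prime power divisors of $N$. So $\rho$ is a tensor product
of representations $\rho_p$ of the factors. Since $\rho(T)$ has order $N$, each
$\rho_p(T)$ has order $p^k$ and hence an eigenvalue of order $p^k$. Thus
$\rho(T)$ has an eigenvalue $\zeta$ of order $N$. For every unit $a$ modulo $N$
the elements $T$ and $T^{a^2}$ are conjugate in $H$, so $\zeta^{a^2}$ is also an
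eigenvalue. There are at most $2d(N)$ square roots of $1$ modulo $N$, and (1)
follows.

(2) Let $(a,\ell)$ be the first column of $\gm$. The projection onto the
$\zeta$-eigenspace of $\rho(T)$ is
$P_\zeta=N^{-1}\sum_{j\bmod N}\zeta^{-j}\rho(T^j)$. For two eigenvalues $\zeta$
and $\xi$ put $R=P_\zeta\rho(\gm)P_\xi$. Then
\[
RR^*=P_\zeta\rho(\gm)P_\xi\rho(\gm)^{-1}P_\zeta=\sum_{g\in H}b(g)\rho(g),
\qquad |b(g)|\le N^{-3}n(g),
\]
where $n(g)$ is the number of triples $(j,k,l)$ modulo $N$ with
$T^j\gm T^k\gm^{-1}T^l=g$. The first column of this product is
\[
(1-a\ell k-\ell^2jk,\ -\ell^2k).
\]
Fix $(j,k,l)$ and count the triples $(j',k',l')$ with the same product. The
second entry leaves at most $\ell^2$ choices for $k'$. The first entry then
leaves at most $\gcd(\ell^2k,N)\le\ell^2\gcd(k,N)$ choices for $j'$, and there is
at most one $l'$. Hence
\[
\sum_{g\in H}n(g)^2\le\ell^4N^2\sum_{k\bmod N}\gcd(k,N)\le\ell^4N^3d(N).
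\]
Since $\rho$ is irreducible and $|H|\le N^3$, the Plancherel formula gives
\[
\dim E\cdot\|R\|^4\le\dim E\cdot\mathrm{tr}\,(RR^*)^2
\le|H|\sum_{g\in H}|b(g)|^2\le\ell^4d(N).
\]
The operator $P\rho(\gm)P$ has at most $r\times r$ blocks of the form $R$. Its
norm is therefore at most $r$ times the largest norm of a block.\quad\qed

\medskip
We next recall the spectral gap in weight $1/2$. Let
$\vartheta(\tau)=\sum_{n\in\Z}q^{n^2}$, let $M$ be a multiple of $4$, and let
$\chi$ be an even Dirichlet character modulo $M$. Denote by $L^2(M,\chi)$ the
space of functions $\Phi$ on $\HH$ such that $\Phi/(y^{1/4}\vartheta)$ transforms
under $\Gm_0(M)$ by $\chi$ and $|\Phi|$ is square integrable on
$\Gm_0(M)\backslash\HH$ for the measure $y^{-2}dxdy$. The operator
\[
\Delta=-y^2(\partial_x^2+\partial_y^2)+\frac i2\,y\,\partial_x
\]
is essentially self-adjoint on the smooth elements of $L^2(M,\chi)$ with compact
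support modulo $\Gm_0(M)$. For all $M$ and $\chi$,
\begin{equation}\label{e2.1}
\mathrm{Spec}\,\Delta\subset\{3/16\}\cup[15/64,\infty)
\end{equation}
(\cite{GS}, \cite{Sa}; see also \cite[Section 3]{TT}). Here the continuous
spectrum is $[1/4,\infty)$, and the theta series, which include all residual
forms, have eigenvalue $3/16$. For the remaining cusp forms the bound $15/64$
comes from Selberg's theorem through the Shimura correspondence.

We translate \eqref{e2.1} into a statement on equivariant functions. Let
$\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$. The function $W=y^{1/2}|\eta|^2$ and the
measure $d\nu=Wy^{-2}dxdy$ are $\Gm$-invariant. For a smooth function
$u:\HH\to E$ set
\begin{align*}
Lu&=2y\,\partial_{\bar\tau}u,\\
Du&=-4y^2W^{-1}\partial_\tau(W\partial_{\bar\tau}u)
=-4y^{3/2}\eta^{-1}\partial_\tau\bigl(y^{1/2}\partial_{\bar\tau}(\eta u)\bigr).
\end{align*}
Both operators annihilate holomorphic functions. For $\gm\in\Gm$ we have
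\begin{equation}\label{e2.2}
D(u\circ\gm)=(Du)\circ\gm,\qquad L(u\circ\gm)=\kappa_\gm\cdot(Lu)\circ\gm,
\end{equation}
where $\kappa_\gm$ is a scalar function of absolute value one. We write
$\la u,v\ra_\nu=\int_\F\la u(\tau),v(\tau)\ra\,d\nu$ and
$\|u\|_\nu^2=\la u,u\ra_\nu$.

\begin{lem}\label{l2.2}
Let $u$ be a smooth equivariant function for a congruence representation $\rho$.
Assume that $\eta u$ is holomorphic and bounded on some half plane $y>y_0$. Then
\[
\|Du\|_\nu^2\ge\frac3{64}\|Lu\|_\nu^2.
\]
\end{lem}

\prf We have $\|u\|_\nu<\infty$, because $y^{-3/2}$ is integrable on $\F$. The
functions $Lu$ and $Du$ have compact support modulo $\Gm$, so Stokes' theorem
gives $\la Du,u\ra_\nu=\|Lu\|_\nu^2$. A direct computation shows that
\begin{equation}\label{e2.3}
(\Delta-3/16)(y^{1/4}\eta u)=y^{1/4}\eta\,Du.
\end{equation}

Choose a multiple $n$ of $24$ such that $\Gm(n)\subset\ker\rho$. Let $u_j$ be the
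coordinates of $u$ in an orthonormal basis, and put
\[
\Phi_j(\tau)=(ny)^{1/4}\eta(n\tau)u_j(n\tau).
\]
The substitution $\tau\mapsto n\tau$ conjugates $\Gm_1(n^2)$ onto a subgroup of
finite index in $\Gm(n)$. Hence $u_j(n\tau)$ is invariant under $\Gm_1(n^2)$. So
is $\eta(n\tau)/\vartheta(\tau)$, since $\eta(24\tau)$ is a theta series of
weight $1/2$ and level $576$ \cite{Sh}. Therefore $\Phi_j$ belongs to
$\bigoplus_\chi L^2(n^2,\chi)$.

The substitution commutes with $\Delta$, so $\Delta\Phi_j$ is square integrable
by \eqref{e2.3}. Thus $\Phi_j$ lies in the domain of the self-adjoint closure of
$\Delta$. By \eqref{e2.1} every $\lambda$ in the spectrum of $\Delta-3/16$
satisfies $\lambda^2\ge\frac3{64}\lambda$. Hence, with inner products taken over
$\Gm_1(n^2)\backslash\HH$,
\[
\sum_j\|(\Delta-3/16)\Phi_j\|^2\ge
\frac3{64}\sum_j\la(\Delta-3/16)\Phi_j,\Phi_j\ra .
\]
By \eqref{e2.3} and the unitarity of $\rho$, the two sums are the same positive
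multiple of $\|Du\|_\nu^2$ and of $\la Du,u\ra_\nu$, respectively.\quad\qed

\medskip
We also need a cutoff function.

\begin{lem}\label{l2.3}
There are a number $0<t_0<1$ and a smooth real function $G$ on $(0,\infty)$, equal
to $0$ on $(0,t_0]$ and to $1$ for large $t$, with the following property. If
$w(t)=e^tt^{1/2}G'(t)$ and
\[
I=\int_0^\infty w'(t)^2e^{-t}t^{3/2}dt,\qquad
J=\int_0^\infty w(t)^2e^{-t}t^{-1/2}dt,
\]
then $J>0$ and $I\le J/64$.
\end{lem}

\prf Take a smooth function $\psi$ with values in $[0,1]$ which is $0$ for
$t\le1$ and $1$ for $t\ge2$. For $0<s<1/2$ consider
$w(t)=\psi(t/s)(1-\psi(st))$. As $s\to0$ the integral $J$ tends to $\sqrt\pi$.
The intervals $[s,2s]$ and $[1/s,2/s]$, which support $w'$, contribute
$O(s^{1/2})$ and $O(s^2)$ to $I$. So $I\le J/64$ for small $s$. Fix such an $s$,
and rescale $w$ so that $\int_0^\infty w(t)e^{-t}t^{-1/2}dt=1$. This does not
change $I/J$. Then $t_0=s$ and $G(t)=\int_0^tw(v)e^{-v}v^{-1/2}dv$ have the
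required properties.\quad\qed

\medskip
We fix $t_0$ and $G$ from now on. They do not depend on any representation.

\section{Finiteness of the genera}

We first bound the level of a modular function with few poles. Let $(\rho,E)$ be
an irreducible congruence representation of level $N$, and let $f:\HH\to E$ be a
holomorphic equivariant function with an expansion
\[
\eta f=\sum_{m\ge-\dl}a(m)q^m,\qquad \dl\ge1,
\]
where $m$ runs over $\frac1{24N}\Z$. Assume that the finite set
\[
\M=\{m>0\,|\,a(-m)\ne0\}
\]
is nonempty and meets at most $r$ classes modulo $\Z$. The scalar $\rho(-1)$
fixes the values of $f$, so $\rho(-1)=1$. From
$\eta(\tau+1)=e(1/24)\eta(\tau)$ we get
\begin{equation}\label{e3.1}
\rho(T)a(m)=e(m-1/24)\,a(m).
\end{equation}
Let $P$ be the orthogonal projection onto the sum of the eigenspaces of $\rho(T)$
which contain the vectors $a(-m)$, $m\in\M$. There are at most $r$ of them. Set
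\[
p(\tau)=\eta(\tau)^{-1}\sum_{m\in\M}G(4\pi my)\,a(-m)q^{-m},
\qquad Y=\frac{t_0}{4\pi\dl}.
\]
Then $p(\tau+1)=\rho(T)p(\tau)$. The functions $p$, $Lp$ and $Dp$ take values in
$PE$ and vanish for $y<Y$.

\begin{lem}\label{l3.1}
Let $A=\sum_{m\in\M}(4\pi m)^{1/2}|a(-m)|^2>0$. Then
\[
\int_{0\le x\le1}|Lp|^2\,d\nu=AJ,\qquad\int_{0\le x\le1}|Dp|^2\,d\nu=AI.
\]
\end{lem}

\prf In the term with index $m$ put $t=4\pi my$. For a smooth function $g$ we
have
\[
\partial_{\bar\tau}(g(t)q^{-m})=2\pi im\,g'(t)q^{-m},\qquad
\partial_\tau(g(t)q^{-m})=-2\pi im\,(g'(t)+g(t))q^{-m}.
\]
Since $t^{1/2}G'(t)=e^{-t}w(t)$, it follows that
\begin{align*}
\eta\,Lp&=i\sum_{m\in\M}t^{1/2}e^{-t}w(t)\,a(-m)q^{-m},\\
\eta\,Dp&=-\sum_{m\in\M}t^{3/2}e^{-t}w'(t)\,a(-m)q^{-m}.
\end{align*}
Terms with distinct indices $m$ and $m'$ are orthogonal. This follows from
\eqref{e3.1} if $m-m'\notin\Z$, and from the integration over $x$ otherwise. Now
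use $d\nu=|\eta|^2y^{-3/2}dxdy$, $|q^{-m}|^2=e^t$ and
$y^{-3/2}dy=(4\pi m)^{1/2}t^{-3/2}dt$.\quad\qed

\medskip
Define
\[
u(\tau)=f(\tau)-\sum_{\gm\in\Gm_\infty\backslash\Gm}\rho(\gm)^{-1}p(\gm\tau).
\]
The sum is locally finite, so $u$ is smooth and equivariant. If $y>1/Y$, only the
identity coset contributes. Hence $\eta u=\sum_{m\ge0}a(m)q^m$ for all large $y$,
and $u$ satisfies the hypothesis of Lemma \ref{l2.2}.

\begin{lem}\label{l3.2}
Let $\theta=4rY^{-2}(d(N)/\dim E)^{1/4}$. Then
\[
\|Du\|_\nu^2\le(1+\theta)AI,\qquad\|Lu\|_\nu^2\ge(1-\theta)AJ.
\]
\end{lem}

\prf Let $\phi$ be $Dp$ or $Lp$, and fix $\tau\in\F$. By \eqref{e2.2} the value of
$-Du$ or $-Lu$ at $\tau$ is a sum $\sum_\gm v_\gm$ over
$\Gm_\infty\backslash\Gm$, where $v_\gm$ is $\rho(\gm)^{-1}\phi(\gm\tau)$ times a
scalar of absolute value one. If $v_\gm\ne0$, then $\im\gm\tau\ge Y$.

We count the cosets with this property. A nontrivial coset is determined by the
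bottom row $(\ell,k)$ of a representative with $\ell\ge1$. The condition
$|\ell\tau+k|^2\le y/Y$ forces $\ell\le(yY)^{-1/2}$. Since $y>Y$, for each $\ell$
it allows at most $1+2(y/Y)^{1/2}\le3(y/Y)^{1/2}$ values of $k$. So at most
$1+3/Y\le4/Y$ of the vectors $v_\gm$ are nonzero.

Suppose that $v_\gm$ and $v_{\gm'}$ are nonzero and belong to distinct cosets.
Then $\ell=\ell(\gm'\gm^{-1})$ is nonzero and
\[
Y\le\im\gm'\tau\le\frac1{\ell^2\,\im\gm\tau}\le\frac1{\ell^2Y},
\]
so $|\ell|\le1/Y$. As $\phi$ takes values in $PE$, Lemma \ref{l2.1} (2) gives
\[
|\la v_\gm,v_{\gm'}\ra|\le\|P\rho(\gm'\gm^{-1})P\|\,|v_\gm|\,|v_{\gm'}|
\le\frac{\theta Y}4\,|v_\gm|\,|v_{\gm'}|.
\]
By the Cauchy--Schwarz inequality,
\[
\biggl|\,\Bigl|\sum_\gm v_\gm\Bigr|^2-\sum_\gm|v_\gm|^2\biggr|
\le\frac{\theta Y}4\Bigl(\sum_\gm|v_\gm|\Bigr)^2\le\theta\sum_\gm|v_\gm|^2.
\]
The integral of $\sum_\gm|v_\gm|^2$ over $\F$ unfolds to
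$\int_{0\le x\le1}|\phi|^2d\nu$. The assertion now follows from Lemma
\ref{l3.1}.\quad\qed

\begin{lem}\label{l3.3}
For every $\ep>0$ there is a constant $K_\ep$, depending only on $\ep$, such that
$N\le K_\ep\,(r\dl^2)^{4+\ep}$.
\end{lem}

\prf By Lemmas \ref{l2.2}, \ref{l2.3} and \ref{l3.2},
\[
\frac{1+\theta}{64}AJ\ge\|Du\|_\nu^2\ge\frac3{64}\|Lu\|_\nu^2
\ge\frac{3(1-\theta)}{64}AJ.
\]
Hence $\theta\ge1/2$, that is, $\dim E\le(8r)^4Y^{-8}d(N)$. Together with Lemma
\ref{l2.1} (1) this yields
\[
\frac{\varphi(N)}{d(N)^2}\le2\cdot8^4\left(\frac{4\pi}{t_0}\right)^8(r\dl^2)^4.
\]
The left side is at least $N^{4/(4+\ep)}$ times a positive constant depending
only on $\ep$.\quad\qed

\medskip
Now let $V$ be a strongly rational vertex operator algebra with central charge
$c$. Let $M^0=V,M^1,\dots,M^k$ be its irreducible modules. Denote their conformal
weights by $h_j$ and their characters by
$\ch_j(\tau)=\mathrm{tr}_{M^j}\,q^{L(0)-c/24}$. Let $E_V$ be a Hilbert space with
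orthonormal basis $e_0,\dots,e_k$, and put $f_V=\sum_j\ch_j\,e_j$. We use the
following known facts.

\medskip
(a) The function $f_V$ is holomorphic on $\HH$ and equivariant for Zhu's
representation $\rho_V$ of $\Gm$ on $E_V$, and
$\rho_V(T)e_j=e(h_j-c/24)e_j$ \cite{Z}, \cite{DLM}.

(b) The representation $\rho_V$ is unitary. If $\rho_V(T)^N=1$, then $\rho_V$ is
trivial on $\Gm(N)$ and its matrix entries lie in $\Q(e(1/N))$ \cite{NS},
\cite{DLN}.

(c) The matrix $(S_{ij})$ of $\rho_V(S)$ is symmetric, and $S_{0j}\ne0$ for all
$j$. The quotient $S_{0j}/S_{00}$ is an eigenvalue of a fusion matrix, hence an
algebraic integer \cite{H1}, \cite{H2}.

\medskip
Note that $V$ has a light module if and only if $\tilde c>1$.

\begin{thm}\label{t3.4}
Let $V$ be a strongly rational vertex operator algebra with $\tilde c>1$, and let
$\ep>0$. If $M^j$ is light, then the denominator of $h_j-c/24$ is at most
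\[
K_\ep\,\bigl(r(V)\,\tilde c^{\,2}\bigr)^{4+\ep}.
\]
If $V$ is positive, the same bound holds for every irreducible module $M^j$.

In particular, $r(V)$ tends to infinity along any sequence of strongly rational
vertex operator algebras whose effective central charges are distinct, bounded
and greater than $1$.
\end{thm}

\prf Write $\eta f_V=\sum_ma(m)q^m$. Its $j$-th coordinate is
$q^{h_j-(c-1)/24}$ times a power series in $q$ with nonzero constant term. So all
exponents are at least $-(\tilde c-1)/24$. The negative exponents come from light
modules, and lie in at most $r(V)$ classes modulo $\Z$.

Decompose $E_V$ into an orthogonal sum of irreducible subrepresentations, and let
$\pi$ run over the projections onto the summands. Call $\pi$ polar if
$\pi a(m)\ne0$ for some $m<0$. If $\pi$ is polar, Lemma \ref{l3.3} applies to
$\pi f_V$ with $\dl=\tilde c$ and $r=r(V)$. So the level of $\pi E_V$ satisfies
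the stated bound. If moreover $\pi e_j\ne0$, then $e(h_j-c/24)$ is an eigenvalue
of $T$ on $\pi E_V$, and the denominator of $h_j-c/24$ divides this level. It
therefore suffices to find a polar $\pi$ with $\pi e_j\ne0$.

If $M^j$ is light, then $m=h_j-(c-1)/24$ is negative and
\[
0\ne\la a(m),e_j\ra=\sum_\pi\la\pi a(m),\pi e_j\ra .
\]
Any nonzero term gives the required $\pi$. If $V$ is positive, then
$a(-(c-1)/24)=e_0$, so every $\pi$ with $\pi e_0\ne0$ is polar. For arbitrary $j$
we have by (c)
\[
0\ne S_{j0}=\la\rho_V(S)e_0,e_j\ra=\sum_\pi\la\rho_V(S)\pi e_0,\pi e_j\ra,
\]
and again any nonzero term gives the required $\pi$.

For the last assertion take a module of least weight. It is light, and
$h_j-c/24=-\tilde c/24$. A bounded interval contains only finitely many rational
numbers with bounded denominator.\quad\qed

\medskip
It remains to pass from the denominators to the number of modules. For a positive
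integer $N$ and a number $C>0$, let $X(N,C)$ be the space of $\Gm(N)$-invariant
holomorphic functions $g$ on $\HH$ such that $g(\gm\tau)=O(e^{2\pi Cy/24})$ as
$y\to\infty$ for all $\gm\in\Gm$. Multiplication by a power of $\eta^{24}$ embeds
it in a space of holomorphic modular forms, so it is finite dimensional. Hence
there is a fixed finite set of exponents whose coefficients in the expansion at
$\infty$ determine an element of $X(N,C)$. If $V$ is positive, $c\le C$ and
$\rho_V(T)^N=1$, then all the characters of $V$ lie in $X(N,C)$ by (a) and (b).

\begin{lem}\label{l3.5}
Fix $c>0$ and $N$. Then the number of irreducible modules is bounded on the class
of positive strongly rational vertex operator algebras $V$ with central charge
$c$ and $\rho_V(T)^N=1$.
\end{lem}

\prf Let $\Lambda\subset X(N,c)$ be the additive group generated by the
characters $\ch_0$ of all algebras in the class. Its elements have integer
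coefficients and are determined by a fixed finite set of them. So $\Lambda$ is
finitely generated.

For $g\in\Lambda$ let $\lambda(g)$ be the coefficient of $q^{-c/24}$ in
$g(-1/\tau)$. Since $\ch_0(-1/\tau)=\sum_jS_{0j}\ch_j(\tau)$ and $V$ is positive,
$\lambda(\ch_0)=S_{00}$. By (b), $\lambda(\Lambda)$ is a finitely generated
subgroup of the field $\Q(e(1/N))$. Hence there is a positive integer $n$,
depending only on $c$ and $N$, such that $nS_{00}$ is an algebraic integer for
every $V$ in the class.

By (c) each $z_j=nS_{0j}$ is then a nonzero algebraic integer of this field, and
$\sum_j|z_j|^2=n^2$ by unitarity. Average this identity over the Galois group,
whose elements $\sigma$ commute with complex conjugation. The product of the
numbers $|\sigma(z_j)|^2$ is a positive integer, so their arithmetic mean is at
least $1$. Thus there are at most $n^2$ indices $j$.\quad\qed

\medskip
Combining Theorem \ref{t3.4} and Lemma \ref{l3.5} we obtain the main result.

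\begin{thm}\label{t3.6}
Let $C$, $r$ and $B$ be positive numbers. The positive strongly rational vertex
operator algebras $V$ which satisfy any one of the following conditions have a
bounded number of irreducible modules and belong to finitely many genera.

$(1)$ $1<c\le C$ and $r(V)\le r$.

$(2)$ $c\le25$, and at most $r$ irreducible modules have conformal weight less
than $1$.

$(3)$ $\sum_j\ch_j(i)^2\le B$.

\noindent
In case $(3)$ only finitely many vectors of characters $f_V$ occur.
\end{thm}

\prf There are finitely many modular tensor categories of each rank
\cite{BNRW}. So in each case it is enough to bound the number of irreducible
modules and to show that $c$ lies in a finite set.

(1) By Theorem \ref{t3.4} the denominators of all the numbers $h_j-c/24$ are
bounded in terms of $C$ and $r$. Hence $\rho_V(T)^N=1$ for an integer $N$ which
depends only on $C$ and $r$. Taking $j=0$ we see that $c$ lies in a finite set.
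Now apply Lemma \ref{l3.5}.

For the other cases put $V'=V\ot V_{E_8}$. It is positive and strongly rational,
and its irreducible modules $M^j\ot V_{E_8}$ have the weights $h_j$. Its central
charge $c+8$ is greater than $1$, because $c=\tilde c\ge0$ \cite{DM}.

(2) If $1<c\le25$, then every light module has weight less than $1$, and (1)
applies to $V$. If $c\le1$, then every light $V'$-module has weight less than
$1/3$, and (1) applies to $V'$.

(3) We have $\ch_j(i)^2\ge e^{-4\pi(h_j-c/24)}$. For $j=0$ this gives
$e^{\pi c/6}\le B$, so $c$ is bounded. If $M^j\ot V_{E_8}$ is a light
$V'$-module, then $h_j-c/24<7/24$ and $\ch_j(i)^2>e^{-7\pi/6}$. Hence
$r(V')\le e^{7\pi/6}B$, and (1) applies to $V'$.

Finally, the genus determines $\rho_V(T)$. So in case (3) all the characters lie
in a single space $X(N,C')$, and each is determined by a fixed finite set of
coefficients. These coefficients are nonnegative integers, and they are bounded
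because $\ch_j(i)\le\sqrt B$. As the number of modules is also bounded, there are
finitely many vectors $f_V$.\quad\qed

\end{document}
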